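\documentclass{article}

\usepackage{enumerate}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The sharp Kato constant for Bakry-\'Emery Ricci curvature on graphs}
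\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a graph of bounded degree satisfies volume doubling, Poincar\'e and Sobolev inequalities, and two-sided Gaussian heat kernel bounds as soon as the negative part of its Bakry-\'Emery curvature has Kato constant less than $1/2$. Neither a dimension bound nor any positive curvature is needed. The constant $1/2$ is optimal: above it, the volume can grow exponentially. Weighted graphs are covered under a finite dimension bound. As an application, we obtain virtually nilpotent fundamental groups under a Kato condition.
\end{abstract}

\section{Introduction}

On a manifold, a lower bound on the Ricci curvature controls the volume of balls and the heat kernel. On graphs, the missing chain rule has made such conclusions hard to reach. Volume doubling and Gaussian bounds were first obtained under a stronger, non-linear curvature condition \cite{HLLY}. For the Bakry-\'Emery condition itself, doubling was proved under $CD(0,n)$ in \cite{Mun,RP}, and under $CD(0,\infty)$ for edge-regular graphs in \cite{BPS}. Guo, Huang and Huang \cite{GHH} then proved doubling and the Poincar\'e inequality for all unweighted graphs of bounded degree with $CD(0,\infty)$, settling a conjecture from \cite{CLP}. Ding, Liu and Zhou \cite{DLZ} treated weighted graphs with $CD(K,\infty)$ whose measure is bounded above and below. All these results use a constant lower curvature bound. A single vertex of curvature $-1$ leaves them without polynomial volume control at large scales.

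A much more flexible assumption is the Kato condition. If $\rho$ is a variable lower curvature bound, $\rho_-$ its negative part and $P_t$ the heat semigroup, it asks for a bound on
\[
k_T(\rho_-):=\int_0^T\Vert P_t\rho_-\Vert_\infty\drm t .
\]
On $n$-dimensional manifolds, a sufficiently small Kato constant gives Gaussian heat kernel bounds \cite{Car,Ros}, and $k_T(\rho_-)<1/(n-2)$ is enough \cite{CMT}; see also \cite{BRRT} for non-smooth spaces. M\"unch and Rose \cite{MR} brought the Kato condition to graphs. Comparing the curvature with a positive constant, they proved a diameter bound, a Buser inequality and a Harnack inequality for eigenfunctions. They named the lack of Sobolev inequalities, and hence of heat kernel techniques, as a major gap in the theory.

In this paper, we close this gap and find the optimal constant. Consider an unweighted graph of bounded degree with $CD(\rho,\infty)$, or a weighted graph of bounded geometry with $CD(\rho,n)$ and $n<\infty$. Suppose that for some $T\in[1,\infty]$,
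\begin{equation}\label{kato}
k_T(\rho_-)\leq\gamma<\frac12 .
\end{equation}
We prove that balls of radius at most $\sqrt T$ satisfy volume doubling (Theorem~\ref{thm:VD}), the Poincar\'e inequality (Theorem~\ref{thm:PI}) and a Sobolev inequality (Corollary~\ref{cor:Sob}). Moreover, for $1\vee d(x,y)\leq t\leq T$,
\begin{equation}\label{gauss}
\frac{c}{\vol(x,\sqrt t)}\,\e^{-Cd(x,y)^2/t}\leq p_t(x,y)\leq\frac{C}{\vol(x,\sqrt t)}\,\e^{-cd(x,y)^2/t},
\end{equation}
with a matching gradient bound (Theorem~\ref{thm:Gauss}). The constants depend only on $\gamma$, $n$ and the bound on the geometry. In contrast, for every $\gamma>1/2$ there is an unweighted graph of bounded degree and exponential growth with $k_\infty(\rho_-)<\gamma$ (Theorem~\ref{thm:sharp}).

It matters that the threshold does not depend on the degree. Unweighted graphs of degree at most $D$ have only finitely many curvature values, so a condition $k_T(\rho_-)\leq\varepsilon(D)$ with a small $\varepsilon(D)$ would simply force non-negative curvature. A perturbation argument is therefore of no use for them.

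Our starting point is the estimate $\Gamma P_tf\leq\e^{t(\Delta+2\rho_-)}\Gamma f$ from \cite{MR}. The main new step, Theorem~\ref{thm:key}, replaces the Schr\"odinger semigroup by a multiple of $P_t$, up to an error which disappears at large scales. For diffusions, this would follow from the self-improvement of the curvature condition \cite{Bak}, which needs the chain rule. We show that on a graph, the leading defect in the chain rule is a divergence, and that the heat semigroup averages it away.

\section{The setup}

\subsection{Graph Laplacians and bounded geometry}

A measured and weighted graph (\emph{mwg}) $G=(V,w,m)$ has a countable vertex set $V$, symmetric edge weights $w\geq0$ with $w(x,x)=0$, and a vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. All graphs are connected, locally finite, and have at least two vertices. We say that $G$ has \emph{standard weights} if $m=1$ and $w\in\{0,1\}$. Let $d$ be the combinatorial distance. For real $r\geq0$, put $B(x,r)=\{y: d(x,y)\leq r\}$ and $\vol(x,r)=m(B(x,r))$. With $q(x,y)=w(x,y)/m(x)$, $\Deg(x)=\sum_yq(x,y)$ and $\nabla_{xy}f=f(y)-f(x)$, we set
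\begin{gather*}
\Delta f(x)=\sum_yq(x,y)\nabla_{xy}f,\qquad \Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,\\
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f),
\end{gather*}
and $\Gamma f=\Gamma(f,f)$, $\Gamma_2f=\Gamma_2(f,f)$. Expanding gives the well-known formula, cf.\ \cite{LY},
\begin{equation}\label{G2}
4\Gamma_2f(x)=\sum_{y,z}q(x,y)q(y,z)(\nabla_{yz}f-\nabla_{xy}f)^2+2(\Delta f(x))^2-\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(\nabla_{xy}f)^2 .
\end{equation}

\begin{definition}
Let $\rho\colon V\to\R$, $n\in(0,\infty]$ and $D\geq1$. The mwg $G$ satisfies $CD(\rho,n)$ if $\Gamma_2f\geq\rho\,\Gamma f+\frac1n(\Delta f)^2$ for all $f$. It has \emph{$D$-bounded geometry} if $\Deg\leq D$ and $q(x,y)\geq1/D$ for all $x\sim y$.
\end{definition}

Increasing $n$ weakens the condition, so we always take $n\geq2$. For standard weights, $D$-bounded geometry just means that the degrees are at most $D$. In general, it implies that every vertex has at most $D^2$ neighbors and that, for $x\sim y$,
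\begin{equation}\label{bg}
m(y)\leq D^2m(x),\qquad \vol(x,r)\leq(2D^4)^rm(x),\qquad |\nabla_{xy}f|^2\leq2D\,\Gamma f(x),\qquad(\Delta f)^2\leq 2D\,\Gamma f.
\end{equation}
Then $\Delta$ is bounded on every $\ell^p(V,m)$, which justifies the differentiations in time below. Let $P_t=\e^{t\Delta}$, let $p_t(x,y)=P_t1_y(x)/m(y)$ be its symmetric kernel, and let $X_t$ be the associated random walk.

\subsection{The Kato condition and the perturbed semigroup}

We use the Kato condition only through a bound on a Schr\"odinger semigroup, and this bound may be arbitrarily large.

\begin{definition}
Let $A\geq1$ and $T\in[1,\infty]$. A mwg $G$ of $D$-bounded geometry is \emph{$(D,n,A,T)$-admissible} if
\begin{enumerate}[(a)]
\item $n<\infty$, or $G$ has standard weights, and
\item $G$ satisfies $CD(-W,n)$ for some $W\colon V\to[0,D]$ such that $Q_t:=\e^{t(\Delta+2W)}$ obeys $Q_t1\leq A$ for all $t\leq T$.
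\end{enumerate}
\end{definition}

Times and radii are always finite, also if $T=\infty$. By the Feynman-Kac formula
\begin{equation}\label{FK}
Q_tf(x)=\EE_x\Big[\e^{2\int_0^tW(X_s)\drm s}f(X_t)\Big],
\end{equation}
the operator $Q_t-P_t$ preserves positivity. Since $\partial_tQ_t1=2Q_tW$, we also have
\begin{equation}\label{QW}
2\int_0^tQ_sW\drm s\leq A,\qquad t\leq T.
\end{equation}
The next lemma is Khasminskii's classical argument.

\begin{lemma}\label{lem:Kato}
Let $G$ have $D$-bounded geometry and satisfy $CD(\rho,n)$, where $n<\infty$ or $G$ has standard weights. If \eqref{kato} holds for some $T\in[1,\infty]$, then $G$ is $(D,n,A,T)$-admissible with $A=1/(1-2\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{G2}, $G$ satisfies $CD(-D,2)$. Hence it satisfies $CD(-W,n)$ with $W=\rho_-\wedge D$. Duhamel's formula $Q_t1=1+2\int_0^tP_s(WQ_{t-s}1)\drm s$ shows that $a=\sup_{s\leq t}\Vert Q_s1\Vert_\infty<\infty$ satisfies $a\leq1+2\gamma a$ for $t\leq T$.
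\end{proof}

Thus all results for admissible graphs hold under \eqref{kato}. Note that the Kato condition of \cite{MR}, namely $k_T((\rho-K)_-)\leq\frac14(1-\e^{-KT/2})$ with $K>0$, implies \eqref{kato} with $\gamma=1/4$. Unweighted examples with $T=\infty$ and infinitely many negatively curved vertices are given at the end of Section~\ref{sec:sharp}.

\begin{remark}
Condition (a) cannot be dropped. The graph $\Z$ with $q(x,x+1)=2$, $q(x,x-1)=1$ and $m(x)=2^x$ satisfies $CD(0,\infty)$ and has exponential growth. We do not know whether (a) can be replaced by two-sided bounds on $m$, as is the case for constant curvature bounds \cite{DLZ}.
\end{remark}

The letters $c,C$ denote positive constants depending only on $D,n,A$; further dependence is shown by an index. A $(D,n,A,T)$-admissible graph is $(D,n,A^j,jT)$-admissible for every integer $j\geq1$. So an estimate proved for radii up to $\sqrt T$ extends to any fixed multiple of $\sqrt T$, with other constants.

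\section{Gradient estimates and displacement}

We first collect estimates in the supremum norm. Part (i) of the following lemma is from \cite{MR}. For standard weights, part (ii) adapts the point mass and resolvent argument of \cite{GHH} to variable curvature.

\begin{lemma}\label{lem:lin}
Let $G$ be $(D,n,A,T)$-admissible. For all bounded $f$ and $0<t\leq T$,
\begin{enumerate}[(i)]
\item $\Gamma P_tf\leq Q_t\Gamma f\leq A\Vert\Gamma f\Vert_\infty$ and $2t\,\Gamma P_tf\leq Q_tf^2\leq A\Vert f\Vert_\infty^2$,
\item $\Vert\Delta P_tf\Vert_\infty^2\leq Ct^{-1}\Vert\Gamma f\Vert_\infty$ and $\Vert P_tf-f\Vert_\infty^2\leq Ct\Vert\Gamma f\Vert_\infty$,
\item $\EE_x\,d(x,X_t)\leq C\sqrt t$ for all $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\cR=\Gamma_2+W\Gamma$ is positive semidefinite at every vertex. The function $H(s)=Q_s\Gamma P_{t-s}f$ has derivative $2Q_s\cR(P_{t-s}f)\geq0$, and the derivative of $Q_s(P_{t-s}f)^2$ is at least $2H(s)\geq2H(0)$. This gives (i), and also
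\begin{equation}\label{intR}
2\int_0^tP_s\cR(P_{t-s}f)\drm s\leq A\Vert\Gamma f\Vert_\infty .
\end{equation}
If $n<\infty$, Jensen's inequality bounds the integrand from below by $\frac1n(\Delta P_tf)^2$, and the first claim of (ii) follows.

For standard weights, polarizing \eqref{G2} gives $4\Gamma_2(g,1_x)(x)=\Delta^2g(x)-2\Delta g(x)$, as observed in \cite{GHH}. Moreover, $2\Gamma(g,1_x)(x)=-\Delta g(x)$ and $\cR(1_x)(x)\leq C$. The Cauchy-Schwarz inequality for $\cR$ yields $(\Delta^2g-2\Delta g-2W\Delta g)^2\leq C\cR(g)$. By \eqref{bg} and $W\leq D$,
\[
(\Delta^2g-2\Delta g)^2\leq C\cR(g)+CW\,\Gamma g .
\]
We take $g=P_{t-s}f$, apply $P_s$ and integrate. Jensen's inequality, (i), \eqref{QW} and \eqref{intR} give
\[
t\big((2-\Delta)\Delta P_tf\big)^2\leq C\Vert\Gamma f\Vert_\infty .
\]
As $(2-\Delta)^{-1}=\int_0^\infty\e^{-2s}P_s\drm s$ has norm $1/2$ on $\ell^\infty$, the first claim of (ii) follows again.

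The second claim follows by integration in time. For (iii), apply it to $f=d(x,\cdot)\wedge j$ and let $j\to\infty$.
\end{proof}

A \emph{flow} is a function $J$ on ordered pairs of neighbors with $J(x,y)=-J(y,x)$. Its divergence is $\dv J(x)=\sum_yq(x,y)J(x,y)$. We now show that divergences have small heat averages. The use of entropy to control differences of heat kernels is classical, see e.g.\ \cite{BDKY}.

\begin{lemma}\label{lem:div}
Let $G$ be $(D,n,A,T)$-admissible and $0<t\leq T$. If $(J_s)_{s\in[0,t]}$ is a continuous family of flows with $|J_s|\leq1$, then
\[
\int_0^t|P_s\dv J_s|(x)\drm s\leq Ct^{3/4},\qquad x\in V.
\]
\end{lemma}

\begin{proof}
As $|\dv J_s|\leq D$, we may assume $t\geq1$. Multiplying $w$ and $m$ by a common constant does not change $\Delta$, so we normalize $m(x)=1$. Let $u_s=P_s1_x=p_s(x,\cdot)$ and
\[
I(s)=\frac12\sum_{y,z}w(y,z)\nabla_{yz}u_s\,\nabla_{yz}\log u_s .
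\]
By antisymmetry, $P_s\dv J_s(x)=-\frac12\sum_{y,z}w(y,z)J_s(y,z)\nabla_{yz}u_s$. Since $(a-b)^2\leq(a+b)(a-b)(\log a-\log b)$, the Cauchy-Schwarz inequality gives $|P_s\dv J_s(x)|^2\leq D\,I(s)$.

For $\eta>0$, let $\Phi(a)=(a+\eta)\log(a+\eta)-\eta\log\eta$. This function is smooth on $[0,1]$, vanishes at $0$, and satisfies $\Phi(a)\geq a\log a$. We have
\[
\partial_s\sum_y\Phi(u_s(y))m(y)=-\frac12\sum_{y,z}w(y,z)\nabla_{yz}u_s\,\nabla_{yz}\log(u_s+\eta).
\]
Integrating and letting $\eta\to0$, Fatou's lemma gives $\int_0^tI(s)\drm s\leq-\sum_yu_t(y)\log u_t(y)\,m(y)$. Now use $-a\log a\leq ab+\e^{-b}$ with $a=u_t(y)$ and $b=d(x,y)\log(4D^4)$. By \eqref{bg} and Lemma~\ref{lem:lin}(iii), we get $\int_0^tI(s)\drm s\leq C\sqrt t+2$. The Cauchy-Schwarz inequality in $s$ completes the proof.
\end{proof}

\section{A gradient estimate with the unperturbed semigroup}

The following theorem is the core of the paper. Its last term is small on average in time, because $Q_t1$ is increasing and bounded.

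\begin{theorem}\label{thm:key}
Let $G$ be $(D,n,A,T)$-admissible and $\delta\in(0,1]$. There is $\tau=\tau(\delta,D,n,A)\geq1$ such that for all bounded $f$ with $\Gamma f\leq1$ and all $\tau\leq t\leq T$,
\[
\Gamma P_tf\leq6A\,(P_t\Gamma f+\delta)+\frac8\delta\,(Q_t1-Q_{t-\tau}1).
\]
\end{theorem}

The idea is to compare $\Gamma u$, where $u=P_tf$, with the solution $h=\delta+P_t\Gamma f$ of the heat equation. On a manifold, $\Gamma u/h$ is a subsolution of $\partial_t-\Delta-2W$, so it grows by at most the factor $A$. On a graph, we evaluate $h$ at the far end of each edge and use an exact identity. We write $\cH=\Delta-\partial_t$.

\begin{lemma}\label{lem:id}
Let $u,g$ be functions on $V$ depending differentiably on time, with $\cH u=0$. Put
\begin{gather*}
N(x)=\frac12\sum_yq(x,y)g(y)^2(\nabla_{xy}u)^2,\qquad E(x)=\frac12\sum_yq(x,y)\nabla_{xy}u\,(\nabla_{xy}g)^2,\\
J(x,y)=2(\nabla_{xy}u)^2\,\nabla_{xy}\Gamma g-2\big(E(x)+E(y)\big)\nabla_{xy}u .
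\end{gather*}
Then $J$ is a flow. At every vertex $x$, the function $\psi=(u-u(x))g$ satisfies $\Gamma\psi=N$ and
\begin{equation}\label{id}
\begin{split}
\cH N={}&2\Gamma_2\psi+4\big(\Gamma u\,\Gamma g-\Gamma(u,g)^2\big)+\dv J\\
&+\sum_yq(x,y)(\nabla_{xy}u)^2\,(g\cH g-3\Gamma g)(y)+4E\Delta u .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Antisymmetry of $J$ is clear. Fix $x$ and a time $t_0$. Let $v=u-u(x,t_0)$ and $\psi=vg$. From $\nabla_{yz}\psi=g(z)\nabla_{yz}u+v(y)\nabla_{yz}g$, we obtain at all vertices and times
\[
\Gamma\psi=N+2v\big(g\Gamma(u,g)+E\big)+v^2\,\Gamma g .
\]
From now on we evaluate at $(x,t_0)$, where $v=0$, and abbreviate $q=q(x,y)$ and $\nabla=\nabla_{xy}$. The product rule $\cH(ab)=a\cH b+b\cH a+2\Gamma(a,b)$ and $\cH v=0$ give
\[
\cH\Gamma\psi=\cH N+4\Gamma\big(u,g\Gamma(u,g)\big)+4\Gamma(u,E)+\sum_yq\,(\nabla u)^2\,\Gamma g(y),
\]
where
\[
4\Gamma\big(u,g\Gamma(u,g)\big)=2\sum_yq\,g(y)\nabla u\,\nabla\Gamma(u,g)+4\Gamma(u,g)^2 .
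\]
On the other hand, $\cH\Gamma\psi=2\Gamma_2\psi+2\Gamma(\psi,\cH\psi)$, and $\cH\psi=v\cH g+2\Gamma(u,g)$ everywhere. Hence,
\[
\cH\Gamma\psi=2\Gamma_2\psi+\sum_yq\,(\nabla u)^2(g\cH g)(y)+2\sum_yq\,g(y)\nabla u\,\nabla\Gamma(u,g).
\]
Comparing the two expressions yields
\[
\cH N=2\Gamma_2\psi+\sum_yq\,(\nabla u)^2(g\cH g-\Gamma g)(y)-4\Gamma(u,g)^2-4\Gamma(u,E).
\]
This is \eqref{id}, because
\begin{align*}
2\sum_yq\,(\nabla u)^2\,\Gamma g(y)&=4\Gamma u\,\Gamma g+2\sum_yq\,(\nabla u)^2\,\nabla\Gamma g,\\
-4\Gamma(u,E)&=4E\Delta u-2\sum_yq\,\big(E(x)+E(y)\big)\nabla u. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We apply Lemma~\ref{lem:id} to $u_s=P_sf$ and $g_s=\Phi(h_s)$, where $h_s=\delta+P_s\Gamma f\in[\delta,2]$ and $\Phi(a)=a^{-1/2}$. For $1\leq s\leq T$, Lemma~\ref{lem:lin} and \eqref{bg} give the uniform bounds
\[
|\nabla u_s|\leq C,\qquad|\Delta u_s|+|\nabla h_s|\leq Cs^{-1/2},\qquad|\nabla g_s|\leq C_\delta s^{-1/2},\qquad|E_s|+|J_s|\leq C_\delta s^{-1}.
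\]
As $\cH h=0$, Taylor's formula shows
\[
|\cH g-\Phi''(h)\Gamma h|+|\Gamma g-\Phi'(h)^2\,\Gamma h|\leq C_\delta s^{-3/2}.
\]
Since $\Phi\Phi''=3(\Phi')^2$, the second line of \eqref{id} is bounded in absolute value by $C_\delta s^{-3/2}$. In the first line, $\Gamma_2\psi\geq-WN$ by the curvature condition, and $\Gamma(u,g)^2\leq\Gamma u\,\Gamma g$. Therefore,
\begin{equation}\label{subsol}
(\partial_s-\Delta)N_s\leq2WN_s+\xi_s,\qquad\xi_s:=C_\delta s^{-3/2}-\dv J_s .
\end{equation}

The bound $|J_s|\leq C_\delta/s$ is not integrable in time, and here we need the divergence structure. For $1\leq\tau\leq t\leq T$, let $Z_t=\int_\tau^tP_{t-s}\xi_s\drm s$. If $\tau\leq a\leq b\leq t$ and $b\leq2a$, Lemma~\ref{lem:div} gives
\[
\Big\Vert\int_a^bP_{t-s}\dv J_s\drm s\Big\Vert_\infty=\Big\Vert P_{t-b}\int_0^{b-a}P_s\dv J_{b-s}\drm s\Big\Vert_\infty\leq C_\delta a^{-1/4}.
\]
Summing over $a=2^j\tau$ yields $\Vert Z_t\Vert_\infty\leq C_\delta\tau^{-1/4}$. We fix $\tau$, depending only on $\delta,D,n,A$, so large that $|Z_s|\leq1$ and $|\nabla h_s|\leq\delta$ for $\tau\leq s\leq T$. Then the values of $h_s$ at neighboring vertices differ by at most a factor $2$, so
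\begin{equation}\label{Ncomp}
\frac{\Gamma u_s}{2h_s}\leq N_s\leq\frac{2\,\Gamma u_s}{h_s}.
\end{equation}

The function $Y=N-Z+1$ satisfies $Y\geq N$. By \eqref{subsol}, $(\partial_s-\Delta)Y\leq2WN\leq2WY$. Hence $s\mapsto Q_{t-s}Y_s$ is non-increasing, and
\[
N_t\leq Y_t\leq Q_{t-\tau}(N_\tau+1).
\]
As $Q_\tau-P_\tau$ preserves positivity and $\Gamma f\leq1$, we have $\Gamma u_\tau\leq Q_\tau\Gamma f\leq P_\tau\Gamma f+Q_\tau1-1$. Thus $N_\tau\leq2+\frac2\delta(Q_\tau1-1)$ by \eqref{Ncomp}, and
\[
N_t\leq3A+\frac2\delta\,(Q_t1-Q_{t-\tau}1).
\]
The claim follows from $\Gamma u_t\leq2h_tN_t$ and $h_t\leq2$.
\end{proof}

\section{Volume doubling and curvature in Kato class}

Theorem~\ref{thm:key} yields a weak form of Wang's log-Harnack inequality \cite{Wan}. Under constant curvature bounds, the log-Harnack inequality on graphs was proved and used for volume doubling in \cite{DLZ}. The point of the next statement is that $C_1$ does not depend on $M$.

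\begin{proposition}\label{prop:LH}
Let $G$ be $(D,n,A,T)$-admissible. There is $C_1=C_1(D,n,A)$, and for each $M\geq1$ a time $t_M=t_M(D,n,A)$, such that for $t_M\leq t\leq T$, all $f\colon V\to[\e^{-M},1]$ and all $x,y\in V$,
\[
\sqrt{-\log P_tf(y)}\leq\sqrt{1-P_t(\log f)(x)}+C_1\frac{d(x,y)}{\sqrt t}.
\]
\end{proposition}

\begin{proof}
Take $\tau$ from Theorem~\ref{thm:key} for $\delta=\e^{-2M}$, and put $t_M=2DA\e^{4M}\tau$. Let $v_s=-\log P_{t-s}f$ and $F_s=P_sv_s\geq0$. Then
\[
\partial_sF_s=P_s\Psi_s,\qquad\Psi_s(x)=\sum_yq(x,y)\big(\e^{-\nabla_{xy}v_s}-1+\nabla_{xy}v_s\big)\geq0 .
\]
For $s\in[t/4,t/2]$, Lemma~\ref{lem:lin}(i) gives $\Gamma v_s\leq\e^{2M}\,\Gamma P_{t-s}f\leq A\e^{2M}/t$. In particular $|\nabla v_s|\leq1$, which implies $\Psi_s\geq\frac12\Gamma v_s$. Applying Theorem~\ref{thm:key} to $(A\e^{2M}/t)^{-1/2}v_s$ at time $s\geq\tau$, we obtain
\begin{equation}\label{GF}
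\Gamma F_s\leq12A\,\partial_sF_s+\frac{6A^2}t+\frac{8A\e^{4M}}t\,(Q_s1-Q_{s-\tau}1).
\end{equation}

In the rest of the proof, all integrals are over $[t/4,t/2]$. Let $\omega(s)=32(t/2-s)/t^2$ and $U=\int\omega F_s\drm s$. Since $\int\omega\drm s=1$ and $F_s$ is non-decreasing in $s$,
\begin{equation}\label{U}
-\log P_tf=F_0\leq U\leq F_t=-P_t\log f .
\end{equation}
Integration by parts and $F\geq0$ give $\int\omega^2\partial_sF_s\drm s\leq64U/t^2$. Furthermore, $\omega\leq8/t$, and $\int(Q_s1-Q_{s-\tau}1)\drm s\leq A\tau$ by telescoping. By the Cauchy-Schwarz inequality and \eqref{GF},
\[
\Gamma U\leq\frac t4\int\omega^2\,\Gamma F_s\drm s\leq\frac Ct\Big(U+1+\frac{\e^{4M}\tau}t\Big)\leq\frac{2C}t(1+U),
\]
with $C$ independent of $M$. By \eqref{bg}, the function $\sqrt{1+U}$ is Lipschitz with constant $C_1/\sqrt t$. Together with \eqref{U}, this proves the claim.
\end{proof}

As in \cite{BG,Mun}, we pass from a Harnack inequality to volume doubling by following the heat which starts in a ball.

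\begin{theorem}\label{thm:VD}
Let $G$ be $(D,n,A,T)$-admissible. Then
\[
\vol(x,2r)\leq C\vol(x,r),\qquad x\in V,\quad0<r\leq\sqrt T .
\]
In particular, $G$ has polynomial volume growth if $T=\infty$.
\end{theorem}

\begin{proof}
Let $B=B(x,r)$. By Lemma~\ref{lem:lin}(iii), there is $c_0\in(0,1]$ such that $P_t1_{V\setminus B}(x)\leq1/4$ for $t=c_0r^2$. Choose $M=M(D,n,A)\geq 1$ with
\[
\sqrt{1+M/4}+2C_1/\sqrt{c_0}\leq\sqrt{M/2}.
\]
If $t<t_M$, then $r\leq C$ and the claim follows from \eqref{bg}. Otherwise, we apply Proposition~\ref{prop:LH} to $f=1_B+\e^{-M}1_{V\setminus B}$. As $-P_t(\log f)(x)\leq M/4$, we get $P_tf\geq\e^{-M/2}$ on $B(x,2r)$. Hence,
\[
\vol(x,r)=\sum_yP_t1_B(y)m(y)\geq(\e^{-M/2}-\e^{-M})\vol(x,2r). \qedhere
\]
\end{proof}

Iterating the theorem, over dyadic radii and along a geodesic, gives constants $\nu>2$ and $C_2\geq1$ such that for $0<r\leq R\leq\sqrt T$ and $x,y\in V$,
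\begin{equation}\label{volcomp}
\vol(x,R)\leq C(R/r)^\nu\vol(x,r),\qquad\vol(x,r)\leq C\e^{C_2d(x,y)/r}\vol(y,r).
\end{equation}
For $r<1$, the second inequality follows from \eqref{bg}.

\section{Poincar\'e inequality and curvature in Kato class}

We follow the scheme of \cite{GHH}, which combines the overlap of nearby heat kernels with an exit time estimate.

\begin{theorem}\label{thm:PI}
Let $G$ be $(D,n,A,T)$-admissible. For all $x\in V$, $0<r\leq\sqrt T$ and $f\colon V\to\R$,
\[
\min_{a\in\R}\sum_{y\in B(x,r)}(f(y)-a)^2m(y)\leq Cr^2\sum_{y,z\in B(x,2r)}w(y,z)(\nabla_{yz}f)^2 .
\]
\end{theorem}

\begin{proof}
Let $\cE$ be the sum on the right. Let $P^\Omega_t$ be the heat semigroup of the finite graph induced on $\Omega=B(x,2r)$, and let $\mu_y$ be the law at time $t$ of its random walk started at $y$. Put $g(y)=\big(\sum_z(f(z)-f(y))^2\mu_y(z)\big)^{1/2}$. By the spectral theorem,
\begin{equation}\label{g}
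\sum_{y\in\Omega}g(y)^2m(y)=2\langle f,f-P_t^\Omega f\rangle_{\ell^2(\Omega,m)}\leq t\,\cE .
\end{equation}

Let $y\in B(x,3r/2)$. By the strong Markov property and Lemma~\ref{lem:lin}(iii), the walk $X$ started at $y$ leaves $\Omega$ before time $t$ with probability at most
\[
2\sup_{z\in V,\,s\leq t}\PP_z\big(d(z,X_s)\geq r/4\big)\leq C\sqrt t/r .
\]
We fix $t=cr^2\leq T$ so that this is at most $1/8$. The walks on $G$ and on $\Omega$ can be coupled to agree until this exit. So $\mu_y$ is within $1/8$ of the law of $X_t$ in total variation. By Lemma~\ref{lem:lin}(i), applied to indicator functions, there is $\sigma=c'r\leq r/2$ such that the laws of $X_t$ for two starting points at distance at most $3\sigma$ are within $1/4$. Hence, for $y,y'\in B(x,3r/2)$ with $d(y,y')\leq3\sigma$, the measure $\mu_y\wedge\mu_{y'}$ has mass at least $1/2$. The triangle inequality in $\ell^2(\mu_y\wedge\mu_{y'})$ gives
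\begin{equation}\label{step}
|f(y)-f(y')|\leq\sqrt2\,\big(g(y)+g(y')\big).
\end{equation}

If $\sigma<1$, then $r\leq C$, and the theorem follows from \eqref{bg} by summing along geodesics. So let $\sigma\geq1$. For $z\in B(x,r)$, let $z^*$ minimize $g$ on $B(z,\sigma)$. By \eqref{g} and \eqref{volcomp}, $g(z^*)^2\leq Cr^2\cE/\vol(x,r)$. Given $y\in B(x,r)$, choose $x=z_0,\dots,z_j=y$ on a geodesic with $d(z_i,z_{i+1})\leq\sigma$ and $j\leq C$. Applying \eqref{step} along $z_0^*,\dots,z_j^*,y$ yields
\[
(f(y)-f(x^*))^2\leq Cg(y)^2+Cr^2\cE/\vol(x,r).
\]
It remains to multiply by $m(y)$, sum over $B(x,r)$ and use \eqref{g}.
\end{proof}

\begin{corollary}
Let $G$ be $(D,n,A,T)$-admissible.
\begin{enumerate}[(i)]
\item If $G$ is finite and $T\geq\diam(G)^2$, the first positive eigenvalue of $-\Delta$ is at least $c/\diam(G)^2$.
\item If $T=\infty$, then $G$ satisfies the scale-invariant parabolic Harnack inequality. In particular, positive harmonic functions are constant.
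\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $r=\diam(G)$. For (ii), add a loop of weight $(2D-\Deg(x))m(x)$ at each $x$. This gives the random walk $I+\Delta/(2D)$, whose holding probabilities and positive transition probabilities are at least $1/(2D^2)$. For such walks, Delmotte \cite{Del} proved that volume doubling and the Poincar\'e inequality at all scales imply the parabolic Harnack inequality.
\end{proof}

\section{Gaussian bounds and Sobolev inequality}

We prove the heat kernel bounds directly, since we want finite $T$ as well as a gradient bound. The exponential weights and the chaining argument are standard, cf.\ \cite{Dav,Del}.

\begin{theorem}\label{thm:Gauss}
Let $G$ be $(D,n,A,T)$-admissible. If $1\vee d(x,y)\leq t\leq T$, then \eqref{gauss} holds, and
\[
\sqrt{\Gamma\big(p_t(x,\cdot)\big)(y)}\leq\frac C{\sqrt t\,\vol(x,\sqrt t)}\,\e^{-cd(x,y)^2/t}.
\]
Moreover, $p_t(x,y)\leq C/\vol(x,\sqrt t)$ for all $x,y\in V$ and $0<t\leq T$.
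\end{theorem}

\begin{proof}
\emph{Exponential moments.} Let $t\leq T$ and $t^{-1/2}\leq\lambda\leq\Lambda$. Put $f=d(x,\cdot)\wedge j$ and $g=P_{\lambda^{-2}}f$. By Lemma~\ref{lem:lin}, $|g-f|\leq C/\lambda$, $|\nabla g|\leq C$ and $|\Delta g|\leq C\lambda$. So $\Delta\e^{\lambda g}\leq C_\Lambda\lambda^2\e^{\lambda g}$. Gronwall's lemma, $\lambda^2t\geq1$ and $j\to\infty$ give
\begin{equation}\label{expmom}
\EE_x\,\e^{\lambda d(x,X_t)}\leq\e^{C_\Lambda\lambda^2t}.
\end{equation}

\emph{Uniform upper bound.} Let $M(t)=\sup_yp_t(x,y)$ and $\sigma(t)=M(t)\vol(x,\sqrt t)$, and let $K$ be the doubling constant. As $M\leq1/m(x)$, we have $\sigma(t)\leq C$ for $t\leq2$. Let $1\leq t\leq T/2$. If $M(2t)\leq M(t)/K$, then $\sigma(2t)\leq\sigma(t)$. Otherwise, Lemma~\ref{lem:lin}(i) gives $|\nabla p_{2t}(x,\cdot)|\leq CM(2t)/\sqrt t$, so that $p_{2t}(x,\cdot)\geq M(2t)/4$ on some ball $B(y,c\sqrt t)$. Using \eqref{expmom} at time $2t$ with $\lambda=C_2/\sqrt t$, and then \eqref{volcomp}, we obtain
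\[
C\geq M(2t)\vol(y,c\sqrt t)\,\e^{C_2d(x,y)/\sqrt t}\geq c\,\sigma(2t).
\]
In both cases $\sigma(2t)\leq\sigma(t)\vee C$. By induction, $\sigma\leq C$ on $(0,T]$, which is the last claim.

\emph{Gaussian upper bounds.} Let $t^{-1/2}\leq\lambda\leq2$ and $\mu=\lambda+C_2/\sqrt t$. We insert $\e^{\mu d(x,y)}\leq\e^{2\mu d(x,z)}+\e^{2\mu d(y,z)}$ into $p_t(x,y)=\sum_zp_{t/2}(x,z)p_{t/2}(z,y)m(z)$. The uniform bound and \eqref{expmom} give
\[
p_t(x,y)\,\e^{\mu d(x,y)}\leq\e^{C\lambda^2t}\big(\vol(x,\sqrt t)^{-1}+\vol(y,\sqrt t)^{-1}\big).
\]
By \eqref{volcomp}, it follows that for all $x,y\in V$,
\begin{equation}\label{weighted}
p_t(x,y)\leq\e^{C\lambda^2t-\lambda d(x,y)}/\vol(x,\sqrt t).
\end{equation}
For the gradient, let $\theta=1+1/(2A)$, with conjugate exponent $\theta'=2A+1$. By Duhamel's formula relative to $Q_s$ and \eqref{QW}, the number $a=\sup_{s\leq t}\Vert\e^{s(\Delta+2\theta W)}1\Vert_\infty$ satisfies $a\leq A+a/2$. H\"older's inequality in \eqref{FK} thus gives $Q_sf\leq2A(P_sf^{\theta'})^{1/\theta'}$ for $f\geq0$ and $s\leq t$. By Lemma~\ref{lem:lin}(i),
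\[
t\,\Gamma\big(p_t(x,\cdot)\big)\leq2A\Big(P_{t/2}\big(p_{t/2}(x,\cdot)^{2\theta'}\big)\Big)^{1/\theta'}.
\]
Let $\sqrt{2/t}\leq\lambda\leq2$. We use \eqref{weighted} at time $t/2$, then $d(x,z)\geq d(x,y)-d(y,z)$, and then \eqref{expmom} at $y$. This shows that $\big(t\,\Gamma(p_t(x,\cdot))(y)\big)^{1/2}$ also obeys the bound \eqref{weighted}. For $t\geq1\vee d(x,y)$, the choice $\lambda=\sqrt{2/t}\vee(c\,d(x,y)/t)$ with small $c$ gives both Gaussian upper bounds.

\emph{Lower bound.} By Lemma~\ref{lem:lin}(iii), $p_{t/2}(x,\cdot)$ has mass at least $1/2$ in $B(x,C\sqrt t)$. Hence $p_t(x,x)=\Vert p_{t/2}(x,\cdot)\Vert_2^2\geq c/\vol(x,\sqrt t)$. By Lemma~\ref{lem:lin}(i) and the uniform bound, $|\nabla p_t(x,\cdot)|\leq Ct^{-1/2}/\vol(x,\sqrt t)$. So there is $c_1\in(0,1]$ such that for $1\leq t\leq T$,
\begin{equation}\label{near}
p_t(x,y)\geq c/\vol(x,\sqrt t)\qquad\text{if }d(x,y)\leq3c_1\sqrt t+1 .
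\end{equation}
Here, for bounded $t$ and $y\sim x$, we use $p_t(x,y)m(y)\geq t\e^{-Dt}/D$ instead of the gradient bound.

Now let $1\leq r=d(x,y)\leq t$. Put $j=r\wedge\lceil r^2/(c_1^2t)\rceil$ and $s=t/j\geq1$. There are points $y=x_0,\dots,x_j=x$ with $d(x_i,x_{i+1})\leq\lceil r/j\rceil\leq c_1\sqrt s+1$. Let $B_i=B(x_i,c_1\sqrt s)$. By \eqref{near} and \eqref{volcomp}, $P_s1_{B_{i+1}}\geq c$ on $B_i$, and $p_s(x,\cdot)\geq c/\vol(x,\sqrt t)$ on $B_{j-1}$. Thus $p_t(x,y)\geq c^j/\vol(x,\sqrt t)$. As $j\leq1+Cr^2/t$, the lower bound follows.
\end{proof}

The Sobolev inequality whose absence was pointed out in \cite{MR} is now a direct consequence.

\begin{corollary}\label{cor:Sob}
Let $G$ be $(D,n,A,T)$-admissible, $\nu>2$ as in \eqref{volcomp}, and $0<r\leq\sqrt T$. For all $f$ supported in $B(x,r)$,
\[
\Vert f\Vert_{2\nu/(\nu-2)}^2\leq\frac C{\vol(x,r)^{2/\nu}}\Big(r^2\Vert\Gamma f\Vert_1+\Vert f\Vert_2^2\Big).
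\]
\end{corollary}

\begin{proof}
Let $H=r^{-2}-\Delta$ on $B(x,r)$ with Dirichlet boundary conditions. The kernel of $\e^{-tH}$ is at most $\e^{-t/r^2}p_t$, and $\sup_zp_t(y,z)$ is non-increasing in $t$. So Theorem~\ref{thm:Gauss} and \eqref{volcomp} give $\Vert\e^{-tH}\Vert_{1,\infty}\leq\beta t^{-\nu/2}$ for all $t>0$, where $\beta=Cr^\nu/\vol(x,r)$. By Varopoulos' theorem \cite[Theorem~2.4.2]{Dav}, such a bound for a symmetric sub-Markovian semigroup implies $\Vert f\Vert_{2\nu/(\nu-2)}^2\leq C_\nu\beta^{2/\nu}\langle Hf,f\rangle$.
\end{proof}

\section{Fundamental group and curvature in Kato class}

Let $\pi_1(G)$ be the fundamental group of the complex obtained from $G$ by filling all cycles of length $3$ and $4$. For finite graphs with spectrally positive curvature, this group is finite \cite{MR}. Without positive curvature it can be infinite, as discrete tori show, but it is still strongly restricted.

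\begin{theorem}
There is $C=C(D,n,A)$ such that $\pi_1(G)$ is virtually nilpotent for every finite $(D,n,A,T)$-admissible graph $G$ with $T\geq C\diam(G)^2$.
\end{theorem}

\begin{proof}
We use \cite[Corollary~11.2]{BGT}: for each $K\geq1$ there is an integer $K'\geq1$ such that a group with a finite symmetric generating set $S\ni1$ is virtually nilpotent whenever some finite subset $\Sigma\supseteq S^{K'}$ satisfies $|\Sigma^2|\leq K|\Sigma|$.

Let $\widetilde G$ be the $1$-skeleton of the universal cover, with the lifted weights. Closed walks of length at most $4$ are contractible, so the covering map is injective on balls of radius $2$. By \eqref{G2}, the condition $CD(-W,n)$ lifts to $\widetilde G$. So does the function $Q_t1$, and hence $\widetilde G$ is $(D,n,A,T)$-admissible.

Fix a vertex $o$ of $\widetilde G$, and put $r_0=\diam(G)$ and $\Sigma_r=\{g\in\pi_1(G):d(o,go)\leq r\}$. The ball $B(o,r_0)$ contains a fundamental domain. Therefore $S=\Sigma_{3r_0}$ generates $\pi_1(G)$, and
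\[
\vol(o,r-r_0)\leq|\Sigma_r|\,m(V)\leq\vol(o,r+r_0).
\]
Let $K$ be the square of the constant in Theorem~\ref{thm:VD}, and $r=3K'r_0$. Then $S^{K'}\subseteq\Sigma_r$ and $2r+r_0\leq4(r-r_0)$. If $\sqrt T\geq2r$, it follows that $|\Sigma_r^2|\leq|\Sigma_{2r}|\leq K|\Sigma_r|$, as required.
\end{proof}

\section{Sharpness of the Kato constant}\label{sec:sharp}

We finally show that $1/2$ cannot be replaced by a larger number in \eqref{kato}. The example joins non-negatively curved pieces through single vertices. Such a vertex has curvature close to $-\Deg/2$, the walk stays there for a mean time $1/\Deg$, and it rarely returns.

\begin{theorem}\label{thm:sharp}
For every $\gamma>1/2$ there is a graph with standard weights and bounded degree which satisfies $CD(\rho,\infty)$ with $k_\infty(\rho_-)<\gamma$ and has exponential volume growth. On this graph, both volume doubling and the Poincar\'e inequality fail at large scales.
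\end{theorem}

\begin{proof}
Let $b\geq15$ and $\ell=b^2$. Let $H=K_\ell\times\Z^b$ be the Cartesian product of a complete graph and a lattice. As an abelian Cayley graph, it satisfies $\Gamma_2^H\geq0$. Put $a_i=(10i,0,\dots,0)\in\Z^b$. Color the edges of the $3$-regular tree properly with the colors $1,2,3$, and take a copy of $H$ for each vertex of the tree. For each edge of color $i$, add a new vertex, called a \emph{neck}, and join it to all vertices of the fibers $K_\ell\times\{a_i\}$ in the two corresponding copies.

The resulting graph has maximal degree $2\ell$. Necks of the same copy are at distance at most $22$, so the volume grows exponentially. The function which is $0$ at a neck and $\pm1$ on its two sides violates the Poincar\'e inequality on large balls around this neck.

\emph{Curvature.} Let $O$ be the set of necks. Let $S_0\subset\Z^b$ consist of the points at distance at most $1$ from some $a_i$, and let $S$ be the union of the sets $K_\ell\times S_0$ over all copies. We claim that $CD(\rho,\infty)$ holds with
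\[
\rho=-(\ell+b)1_O-1_S .
\]
We evaluate \eqref{G2} at $x$ with $f(x)=0$, so that $4\Gamma f(x)=2\sum_{y\sim x}f(y)^2$. For $x\notin S\cup O$, the formula is the same as in $H$. If $x\in S$ is not adjacent to a neck, then exactly one neighbor $y$ of $x$ is, and $4\Gamma_2f(x)\geq4\Gamma_2^Hf(x)-f(y)^2\geq-4\Gamma f(x)$.

Next, let $x$ lie in a fiber $F$ joined to the neck $o$. Let $F'$ be the set of the $2b$ neighbors of $x$ in $H$ outside $F$, and $\alpha=f(o)$. Dropping the paths through $o$ into the other copy, \eqref{G2} gives
\[
4\Gamma_2f(x)\geq4\Gamma_2^Hf(x)+(2\ell-2b+1)\alpha^2+\sum_F(3f^2-4\alpha f)+\sum_{F'}(4\alpha f-f^2).
\]
We have $3f^2-4\alpha f\geq-\frac43\alpha^2$ and $4\alpha f-f^2\geq-4\alpha^2-2f^2$. Hence,
\[
4\Gamma_2f(x)\geq\Big(\frac23\ell-10b\Big)\alpha^2-2\sum_{F'}f^2\geq-4\Gamma f(x).
\]

Finally, let $x=o$ be a neck, and let $\sigma_1,\sigma_2$ be the sums of $f$ over its two fibers. We keep only the paths ending in $B(o,1)$. Using $(\sigma_1-\sigma_2)^2\leq\Deg(o)\sum_{y\sim o}f(y)^2$, we get
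\begin{equation}\label{neck}
4\Gamma_2f(o)\geq\big(4\ell-2b+3-\Deg(o)\big)\sum_{y\sim o}f(y)^2-2(\sigma_1-\sigma_2)^2\geq\big(4\ell-2b-3\Deg(o)\big)\sum_{y\sim o}f(y)^2 .
\end{equation}
As $\Deg(o)=2\ell$, the claim follows.

\emph{Kato constant.} From $\Delta1_O\leq-2\ell\,1_O+1_S$, we obtain
\[
\Vert P_t1_O\Vert_\infty\leq\e^{-2\ell t}+\int_0^t\e^{-2\ell(t-s)}\Vert P_s1_S\Vert_\infty\drm s,
\]
and so
\[
k_\infty(\rho_-)\leq\frac{\ell+b}{2\ell}\big(1+k_\infty(1_S)\big)+k_\infty(1_S).
\]
It suffices to show that $k_\infty(1_S)\to0$ as $b\to\infty$.

The lattice coordinate of $X$ performs the random walk $Y$ on $\Z^b$ with rate one per edge, interrupted by pauses while $X$ is at a neck. Apart from a possible initial one, pauses begin at rate at most one, and they are exponentially distributed with rate $2\ell$. So the total length $\Pi$ of the pauses which begin before $Y$ has run for time $t/2$ satisfies $\EE\,\e^{\ell\Pi}\leq2\e^{t/2}$. If $X_t\in S$, then either $\Pi\geq t/2$, or $Y_s\in S_0$ for some $s\geq t/2$. Since $Y$ stays at each point for a mean time $1/(2b)$, we obtain for every starting point
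\[
\PP(X_t\in S)\leq2\e^{-(\ell-1)t/2}+2b\int_{t/2}^\infty\PP(Y_s\in S_0)\drm s .
\]
The coordinates of $Y_s$ are independent, and each takes any given value with probability at most
\[
\frac1{2\pi}\int_{-\pi}^\pi\e^{-2s(1-\cos\theta)}\drm\theta\leq(1+\kappa s)^{-1/2},
\]
where $\kappa>0$ is an absolute constant. Among the coordinates $2,\dots,b$, fix two disjoint groups of size $j=\lfloor(b-1)/2\rfloor$. At each point of $S_0$, one of the groups vanishes entirely. Hence $\PP(Y_s\in S_0)\leq2(1+\kappa s)^{-j/2}$, and
\[
k_\infty(1_S)\leq\frac4{\ell-1}+8b\int_0^\infty s(1+\kappa s)^{-j/2}\drm s=\frac4{\ell-1}+\frac{32\,b}{\kappa^2(j-2)(j-4)}\longrightarrow0 . \qedhere
\]
\end{proof}

\begin{remark}
The same computation gives examples below the threshold. Take a single copy of $H$, and for each $i\in\Z$ join a new vertex $o_i$ to the fiber $K_\ell\times\{a_i\}$. Now \eqref{neck} holds with $\sigma_2=0$ and $\Deg(o_i)=\ell$, so $CD(-1_S,\infty)$ holds. The pauses have rate $\ell$, and $k_\infty(1_S)\to0$ as before. On the other hand, let $y\sim o_i$, and let $x$ be a neighbor of $y$ in a lattice direction. If $f$ is the corresponding lattice coordinate, extended by $f(o_i)=2f(y)-f(x)$, then $4\Gamma_2f(x)=-1$. So for large $b$, this unweighted graph satisfies \eqref{kato} with $T=\infty$ and has infinitely many vertices of negative curvature. We leave open what happens at the borderline $k_\infty(\rho_-)=1/2$.
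\end{remark}

\begin{thebibliography}{BDKY15}

\bibitem[Bak85]{Bak} D.~Bakry. Transformations de Riesz pour les semi-groupes sym\'etriques. II. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math.\ 1123. Springer, 1985.

\bibitem[BDKY15]{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.

\bibitem[BG11]{BG} F.~Baudoin and N.~Garofalo. Perelman's entropy and doubling property on Riemannian manifolds. \emph{J. Geom. Anal.} 21, 2011.

\bibitem[BGT12]{BGT} E.~Breuillard, B.~Green, and T.~Tao. The structure of approximate groups. \emph{Publ. Math. IH\'ES} 116, 2012.

\bibitem[BPS26]{BPS} G.~Blachar, H.~Pajot, and J.~Salez. Edge-regular graphs with non-negative curvature have polynomial growth. arXiv:2606.11094.

\bibitem[BRRT26]{BRRT} M.~Braun, C.~Rigoni, C.~Rose, and D.~Tewodrose. Doubling, Poincar\'e and Gromov-Hausdorff precompactness for tamed spaces. arXiv:2610.11478.

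\bibitem[Car19]{Car} G.~Carron. Geometric inequalities for manifolds with Ricci curvature in the Kato class. \emph{Ann. Inst. Fourier} 69, 2019.

\bibitem[CLP20]{CLP} D.~Cushing, S.~Liu, and N.~Peyerimhoff. Bakry-\'Emery curvature functions on graphs. \emph{Canad. J. Math.} 72, 2020.

\bibitem[CMT23]{CMT} G.~Carron, I.~Mondello, and D.~Tewodrose. Kato meets Bakry-\'Emery. arXiv:2305.07428.

\bibitem[Dav89]{Dav} E.~B. Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem[Del99]{Del} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} 15, 1999.

\bibitem[DLZ26]{DLZ} Y.~Ding, S.~Liu, and C.~Zhou. Wang's log-Harnack inequality for Markov chains and its applications. arXiv:2611.02010.

\bibitem[GHH26]{GHH} Q.~Guo, X.~Huang, and Y.~C. Huang. Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities. arXiv:2607.15522.

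\bibitem[HLLY19]{HLLY} P.~Horn, Y.~Lin, S.~Liu, and S.-T. Yau. Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs. \emph{J. Reine Angew. Math.} 757, 2019.

\bibitem[LY10]{LY} Y.~Lin and S.-T. Yau. Ricci curvature and eigenvalue estimate on locally finite graphs. \emph{Math. Res. Lett.} 17, 2010.

\bibitem[MR20]{MR} F.~M\"unch and C.~Rose. Spectrally positive Bakry-\'Emery Ricci curvature on graphs. \emph{J. Math. Pures Appl.} 143, 2020. arXiv:1912.06438.

\bibitem[M\"un19]{Mun} F.~M\"unch. Li-Yau inequality under $CD(0,n)$ on graphs. arXiv:1909.10242.

\bibitem[Ros19]{Ros} C.~Rose. Li-Yau gradient estimate for compact manifolds with negative part of Ricci curvature in the Kato class. \emph{Ann. Global Anal. Geom.} 55, 2019.

\bibitem[RP25]{RP} E.~Russ and H.~Pajot. Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: The modified heat equation and applications to geometric analysis. arXiv:2507.19235.

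\bibitem[Wan10]{Wan} F.-Y. Wang. Harnack inequalities on manifolds with boundary and applications. \emph{J. Math. Pures Appl.} 94, 2010.

\end{thebibliography}

\end{document}
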